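# The Diversity-Multiplexing Tradeoff of the Half-Duplex Cooperative Multiple-Access Channel with a Multi-Antenna Base Station

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fundamental diversity-multiplexing tradeoff is found in closed form for an uplink in which $K$ single-antenna half-duplex users, each with its own message at a common rate, relay for one another to a base station with $n$ antennas. The result holds for every $K$ and $n$. It is optimal over all protocols in which the base station does not transmit, and each user needs to measure only its incoming channels. For $n\le K$ the full-duplex cut-set bound is met at all multiplexing gains, except when $K=n=2$. For $n>K$ there is a half-duplex penalty, which is computed exactly. In particular, cooperation then gives no diversity gain once the multiplexing gain per user reaches $1-1/K$. The tradeoff is achieved by quantize-map-and-forward with a dynamic schedule in which at most one user listens at a time.

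## I. Introduction

Cooperative diversity was introduced for the uplink, where users with their own data lend each other their antennas [1], [2]. A half-duplex user cannot send while it listens. This matters little if the base station has one antenna, since only one stream fits anyway. If the base station can separate several streams, then time spent listening may be paid for in multiplexing gain. The diversity-multiplexing tradeoff (DMT) [3] is the natural measure of this conflict.

Azarian, El Gamal and Schniter [4] solved the problem for a single-antenna base station (see also [5]). Prasad and Varanasi [6] bounded the tradeoffs of specific cooperative protocols with a multi-antenna destination. The tradeoff without cooperation is due to Tse, Viswanath and Zheng [7].

More is known when a dedicated relay helps a single source. Karmakar and Varanasi [8] computed the DMT of the dynamic decode-and-forward protocol for arbitrary antenna numbers. They showed that dynamic scheduling can beat every static protocol and make up for much of the half-duplex constraint, and they raised the problem of several relays. The optimal single-relay tradeoff was obtained in [9] for single antennas and in [10] for multiple antennas with a globally informed schedule. Kolte, Özgür and Diggavi [11] introduced dynamic quantize-map-and-forward (QMF) and converses under receiver-only channel knowledge, for single-antenna networks with one or two relays. To our knowledge, the optimal DMT of the cooperative uplink with a multi-antenna base station has not been determined, even for two users.

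This paper determines it for all $K$ and $n$ (Theorem 3). The answer says exactly when dynamic operation compensates for the half-duplex constraint, and how much is lost when it does not.

The converse uses the fact that the users cannot learn which of them is badly received at the base station. As in [11], it lets the hidden channels fade in response to the schedule. The main difficulty in achievability is that one schedule must protect all $2^K-1$ cuts. We assign each user a weight by a fractional covering problem, and shorten its listening time in proportion to that weight. The coding scheme is the QMF of Avestimehr, Diggavi and Tse [12], with messages repeated over blocks as in [13]. The eigenvalue analysis follows the approach of [8].

Section II gives the model and the protocol, and Section III the eigenvalue estimates. The tradeoff is proved in Section IV. Sections V and VI treat special cases and comparisons, and Section VII concludes.

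*Notations.* We write $x^+=\max\{x,0\}$ and $\varepsilon=1-r$, and use $\doteq$ and $\dot\le$ as in [3]. The function $d_{p,q}$ interpolates linearly between the points $(\ell,(p-\ell)(q-\ell))$, for integers $-1\le\ell\le\min\{p,q\}$, and is zero afterwards. It is convex and nonincreasing, and on $[0,\infty)$ it is the DMT of a $p\times q$ link [3].

The probability that some channel gain exceeds $\log\rho$ in modulus decays faster than any power of $\rho$. In achievability proofs this event is counted as an error. Outside it we drop factors polynomial in $\log\rho$, so relations between exponents hold up to a uniform $o(1)$.

## II. System Model

There are $K\ge2$ users. In each channel use a set $\mathcal L$ of users listens and the others transmit. The base station and a user $i\in\mathcal L$ receive, respectively,
$$\sqrt\rho\sum_{j\notin\mathcal L}h_jX_j+N_0,\qquad \sqrt\rho\sum_{j\notin\mathcal L}c_{ij}X_j+N_i .$$
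All entries of the vectors $h_j\in\mathbb C^n$, all gains $c_{ij}$ and all noise samples are independent $\mathcal{CN}(0,1)$. The gains $H=(h_j)$ and $c=(c_{ij})$ are fixed over a codeword.

Each user has an independent uniform message of rate $r\log\rho$. Its average power is at most one for every channel realization. Its mode and its symbol may be any function of its message, its past observations and its incoming gains. The base station never transmits.

Let $P_e^*(\rho)$ be the infimum, over all block lengths and protocols, of the probability that some message is decoded wrongly. The optimal DMT is
$$d^*(r)=\lim_{\rho\to\infty}\frac{-\log P_e^*(\rho)}{\log\rho}.$$
The converse below holds even if all users know $c$ and the base station knows every gain.

A *cut* is a nonempty set $S$ of users, and $s=|S|$. Let $G_{S,\mathcal L}$ be the matrix of gains from $S\setminus\mathcal L$ to the base station and to the users in $\mathcal L\setminus S$. Put
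$$C_S(\mathcal L)=\log_\rho\det\big(I+\rho\,G_{S,\mathcal L}G_{S,\mathcal L}^\dagger\big).$$
Given a schedule, $I_S$ denotes the time average of $C_S(\mathcal L)$.

### A. The protocol

For a cut $S$, define $K$ row vectors $f_i\in\mathbb C^S$. For $i\notin S$ let $f_i=(c_{ij})_{j\in S}$, and for $i\in S$ let $f_i$ be the $i$-th coordinate vector. Let $\Psi_S$ be the average of
$$\prod_{i=1}^K\big(|f_i\xi|^2+\rho^{-1}\big)^{-1}$$
over the shell $\{\xi\in\mathbb C^S:\ 1/2\le\|\xi\|\le1\}$. It is large when some combination of the signals of $S$ is nearly inaudible to many other users.

Let $\mathcal S$ consist of all cuts with $s\le n$ if $n\ge K-1$, and of the singletons if $n\le K-2$. The weights $\theta_j\ge0$ minimize $\Theta=\sum_j\theta_j$ subject to
$$\theta_S:=\sum_{j\in S}\theta_j\ \ge\ \log_\rho\Psi_S\qquad(S\in\mathcal S),\tag{1}$$
with ties broken by a fixed rule. Define
$$g=\min\{(K-1)\varepsilon,\ (K-1/\varepsilon)^+\},\qquad \gamma=\max\{1,(K-1)\varepsilon\}.$$
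The first term in $g$ is the smaller one when $\varepsilon\ge1/(K-1)$, and the second is the smaller one otherwise.

If $\Theta\ge g$, nobody listens. If $\Theta<g$, put
$$A=K-\frac\Theta\gamma,\qquad \beta=\begin{cases}\max\{1,A/2\},&n\ge K-1,\\ 0,&n\le K-2,\end{cases}\qquad u=\frac1{A+\beta}.$$
User $j$ is then the only listener for a fraction
$$q_j=u\,(1-\theta_j/\gamma)\tag{2}$$
of each frame. Nobody listens in the remaining fraction $\tau=u\beta$. Since $g\le\gamma$, we have $0<q_j\le u\le1/(K-1)$. We write $Q_S=\sum_{j\in S}q_j$.

The users learn $c$ from each other in a preamble of negligible length, and then use QMF. Both steps are described in Appendix B.

## III. Joint Eigenvalue Distribution Across a Cut

Fix a cut $S$. Let $H_S=(h_j)_{j\in S}$ and $G=I+\rho H_S^\dagger H_S$. Let $G$ have eigenvalues $\lambda_1\le\dots\le\lambda_s$ and eigenvectors $v_l$. By unitary invariance, $V=(v_l)$ may be taken Haar distributed and independent of the eigenvalues. Define
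$$a_l=(1-\log_\rho\lambda_l)^+,\qquad x=\sum_la_l,\qquad b_i=\log_\rho\big(1+\rho f_iG^{-1}f_i^\dagger\big).$$
Then $0\le b_i\le a_1\le1$.

A listener outside $S$ adds a row to $H_S$, which multiplies $\det G$ by $\rho^{b_i}$. A listener inside $S$ removes a column. By the cofactor formula this multiplies $\det G$ by $f_iG^{-1}f_i^\dagger\doteq\rho^{b_i-1}$. Hence, under the protocol,
$$I_S=s-x-Q_S+\sum_{i=1}^Kq_ib_i .\tag{3}$$

For a level $z\in(0,1)$, let
$$k(z)=|\{l:a_l>z\}|,\qquad m(z)=|\{i:b_i<z\}|,$$
so that $(s-n)^+\le k\le s$. Some coordinate of $v_1$ has squared modulus at least $1/s$, so $\max_ib_i=a_1$. Thus $m\le K-1$ wherever $k\ge1$. Define
$$E_S=\int_0^1k(n-s+k)\,dz,\qquad J_S=\int_0^1k(n-s+k+m)\,dz .$$

**Theorem 1.** *For every $d\ge0$, $\Pr(J_S\ge d)\,\dot\le\,\rho^{-d}$.*

The second result separates what the users can see from what they cannot. Put
$$W=\sum_i(a_1-b_i),\qquad w_S=(W-\theta_S)^+ .$$

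**Theorem 2.** *We have $\mathbb E\rho^{\Theta}\,\dot\le\,1$. For every $S\in\mathcal S$ and $d\ge 0$,*
$$w_S\le sa_1-x,\qquad \Pr(\Theta+E_S+w_S\ge d)\,\dot\le\,\rho^{-d}.$$

Both theorems are proved in Appendix A.

## IV. DMT of the Cooperative Multiple-Access Channel

The cuts $S=\{j\}$ and $S=\{1,\dots,K\}$ give two bounds that hold even for full-duplex users:
$$d_U(r)=(n+K-1)(1-r),\qquad d_B(r)=d_{K,n}(Kr).$$

**Theorem 3.** *Let $K,n\ge2$ and $0<r<\min\{1,n/K\}$. If $n<K$, then*
$$d^*(r)=\min\{d_U(r),\,d_B(r)\}.\tag{4}$$
*If $n\ge K$, then with $\varepsilon=1-r$ and $\Delta=(K\varepsilon-1)^+$,*
$$d^*(r)=n\varepsilon+\min\Big\{(K-1)\varepsilon,\ \frac{\Delta}{\varepsilon},\ \frac{2n\Delta}{K}\Big\}.\tag{5}$$

For $n=1$, formula (4) is the theorem of [4]. Below, $D=D(r)$ denotes the right-hand side of (4) or (5).

### A. Probability of codeword error

**Lemma 1.** *For any protocol, let $\pi_c(\mathcal L)$ be the expected fraction of channel uses with listening set $\mathcal L$, given the gains. It does not depend on $H$. If $\sum_{\mathcal L}\pi_c(\mathcal L)C_S(\mathcal L)\le sr'+o(1)$ for some cut $S$ and some $r'<r$, then the error probability given $(c,H)$ is at least $1-r'/r-o(1)$.*

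*Proof.* Nothing the users observe depends on $H$, which gives the first claim.

Reveal to the decoder the messages and observations of the users outside $S$. Apply Fano's inequality and the chain rule, and also reveal $\mathcal L$ in each channel use, which costs at most $K$ bits. Given $\mathcal L$, the time-averaged input covariance has trace at most $K/\pi_c(\mathcal L)$. The Gaussian entropy bound therefore gives, for conditional error probability $p$,
$$(1-p)\,sr\log\rho\le 1+K+\sum_{\mathcal L}\pi_c(\mathcal L)\Big[C_S(\mathcal L)\log\rho+K\log\frac K{\pi_c(\mathcal L)}\Big].$$
The terms without $\log\rho$ are bounded by a constant that depends only on $K$. ∎

**Lemma 2.** *Fix $\delta>0$ and a schedule of Section II-A, possibly designed for another multiplexing gain. For large $\rho$, $P_e^*(\rho)$ is at most the probability that $I_S<s(r+\delta)$ for some cut $S$, plus a term that decays faster than any power of $\rho$.*

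The proof is in Appendix B.

### B. Upper bound on the diversity order

Lemma 1 and [3] give $d^*\le\min\{d_U,d_B\}$. It remains to prove the last two bounds in (5).

Fix $\varepsilon'$ slightly above $\varepsilon$. Say that a gain has *depth* $y$ if its squared modulus is at most $\rho^{-y}$. This has probability $\doteq\rho^{-y}$. We always condition on all $c_{ij}$ having depth $0$.

A *test* is a cut $S$ together with a prescribed depth for all entries of $H_S$. Its *loss* in state $\mathcal L$ is $1-C_S(\mathcal L)/s$, up to $o(1)$.

Suppose some probability distribution on tests has mean loss at least $\varepsilon'$ in every state $\mathcal L$. Then, for each $c$, one of the tests has $\pi_c$-average loss at least $\varepsilon'$. By Lemma 1, the error probability is bounded away from zero on the event defining that test.

*The term $\Delta/\varepsilon$.* We may assume $\varepsilon'<1/(K-1)$, since for $\varepsilon\ge1/(K-1)$ this term is at least $(K-1)\varepsilon$. Use the singleton tests of depth $\varepsilon'$. Each has probability $\doteq\rho^{-n\varepsilon'}$ and has loss $\varepsilon'$ when $\mathcal L=\emptyset$. Test $j$ has loss $1$ when $j\in\mathcal L$.

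If $\varepsilon'\le1/K$, the uniform distribution works and gives $d^*\le n\varepsilon'$.

Otherwise, condition also on the $K-1$ links leaving user 1 having depth
$$y=\frac{K\varepsilon'-1}{(K-1)\varepsilon'}\le\varepsilon' .$$
Give test 1 the weight $\varepsilon'$, and each other test the weight $(1-\varepsilon')/(K-1)$. If $1\in\mathcal L$, the mean loss is at least $\varepsilon'$. For any other nonempty $\mathcal L$ it is at least $(1-\varepsilon')/(K-1)+\varepsilon'y=\varepsilon'$. Hence
$$d^*\le n\varepsilon'+(K-1)y=n\varepsilon'+K-1/\varepsilon' .$$

*The term $2n\Delta/K$.* Suppose it is strictly the smallest of the three terms. Since $n\ge K$, this forces $1/K<\varepsilon<\min\{2/K,1/2\}$. Thus $y=3\varepsilon'-2/K$ lies between $1/K$ and $\min\{4/K,1\}$.

Use the singleton tests of depth $y$ and the pair tests of depth $y/2$. All have probability $\doteq\rho^{-ny}$. A single listener can restore only one of the two weak streams of a pair. The losses, averaged within each type of test, are therefore at least the following.

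| Number of listeners | singletons | pairs |
|---|---|---|
| 0 | $y$ | $y/2$ |
| 1 | $1/K$ | $1/K+y/4$ |
| 2 or more | $2/K$ | $2/K$ |

Give the singletons total weight $(4/(Ky)-1)/3\in[0,1]$. The first two rows then both average to $y/3+2/(3K)=\varepsilon'$, and the last row is at least $\varepsilon'$. Hence $d^*\le n(3\varepsilon'-2/K)$.

Letting $\varepsilon'\downarrow\varepsilon$ completes the converse.

### C. SNR exponent of the outage probability

We show that, outside an event of probability $\dot\le\,\rho^{-D}$, the protocol gives $I_S\ge sr$ for all $S$. Applying this at $r+2\delta$, and then using Lemma 2 and the continuity of $D$, proves Theorem 3.

**Step 1: nobody listens.** By [7], the outage exponent without cooperation is
$$\min_s d_{s,n}(sr)=\min\{n\varepsilon,\ d_B(r)\},\tag{6}$$
and it equals $d_B(r)$ for $r\ge n/(K+1)$. So if $n<K$ and $r\ge n/(K+1)$, the users need never listen. When $n<K$ we assume from now on that $r<n/(K+1)$. Then $\varepsilon\ge1/(K-1)$ and $g=\gamma=(K-1)\varepsilon$.

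We shall use repeatedly that
$$s(n-s+k)-kn=(s-k)(n-s)\ge0\qquad(k\le s\le n).\tag{7}$$
For $n\ge K$ it gives $d_B(r)\ge n\varepsilon$. In all cases, therefore, $D\le n\varepsilon+g$ and $D\le d_B(r)$.

The event $\Theta\ge g$ has probability $\dot\le\,\rho^{-g}$ and is independent of $H$. By (6), outage on this event has exponent at least $D$. Assume from now on that $\Theta<g$, which implies $\varepsilon>1/K$.

**Step 2: cuts in $\mathcal S$.** Define
$$P(\Theta)=\frac{1+\Theta-\Theta/\gamma}{K-\Theta/\gamma}.$$
This function is increasing and convex on $[0,g]$, with $P(0)=1/K$ and $P(g)=\varepsilon$. By (2) and (3),
$$s-I_S\le u(s-\theta_S/\gamma)+x-(1-\tau)a_1+uW .$$
Using $W\le\theta_S+w_S$, $\theta_S\le\Theta$ and $\gamma\ge1$, we obtain
$$s-I_S\le s(1-\tau)P(\Theta)+\big[x-a_1+\tau a_1+uw_S\big].\tag{8}$$

If $n\le K-2$, then $s=1$ and $\tau=0$, and $w_S=0$ by Theorem 2. The bracket vanishes, so $I_S\ge1-P(g)=r$.

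Now let $n\ge K-1$. Then $\tau\ge1/3$ and $u\le\tau$. We claim that
$$x-a_1+\tau a_1+uw_S\le\frac{s\tau}{n}\,(E_S+w_S).\tag{9}$$
The inequality is linear in $w_S$, and $0\le w_S\le\int_0^{a_1}(s-k)\,dz$ by Theorem 2. So it suffices to check, for integers $1\le k\le s$ and $w\in\{0,s-k\}$, that
$$n(3k-2+w)\le s\big(k(n-s+k)+w\big).$$

- For $w=0$, (7) shows that the right side is at least $k^2n\ge(3k-2)n$.
- For $w=s-k$, the right side is $sn+s(k-1)(n-s+k)$. By (7) this is at least $sn+k(k-1)n\ge n(s+2k-2)$.

This proves (9).

By Theorem 2 we may assume $E_S+w_S<D-\Theta$. By (8) and (9), it remains to show
$$(1-\tau)P(\Theta)+\tau\,\frac{D-\Theta}{n}\le\varepsilon .\tag{10}$$

For $K=2$ we have $\gamma=\beta=1$ and $g=2-1/\varepsilon$. Then (10) reads $(D-\Theta)/n\le\varepsilon+\varepsilon(g-\Theta)$. This holds because $D\le n\varepsilon+g$ and $n\varepsilon\ge1$.

For $K\ge3$ we have $\tau=1/3$, and the left side of (10) is convex in $\Theta$. At $\Theta=g$, (10) follows from $D\le n\varepsilon+g$. At $\Theta=0$, it says
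$$D\le n(3\varepsilon-2/K).$$
For $n\ge K$ this is part of (5). For $n=K-1$, the right side is at least $2n\varepsilon=d_U$ when $\varepsilon\ge2/K$. When $\varepsilon\le2/K$ it is at least $\frac23(3K\varepsilon-2)\ge2(K\varepsilon-1)=d_B$.

This finishes the proof for $n\ge K$, where every cut lies in $\mathcal S$.

**Step 3: the remaining cuts.** Now either $s=K>n$, or $n\le K-2$ and $2\le s<K$. Define
$$y(z)=\begin{cases}s-k(z)-\dfrac{m(z)}{K-1},&k(z)\ge1,\\[4pt] s-1,&k(z)=0,\end{cases}\qquad \eta=\frac{\Theta-\theta_S}{\gamma}.$$

If $s=K$, then $\eta=0$ and $k\ge1$ at every level. Since $q_i\le1/(K-1)$, (3) gives $I_S\ge\int y$.

If $s<K$, then $\sum_iq_i=1$, and (3) gives $I_S\ge1-Q_S+\int y$. Here $1-Q_S=(K-s-\eta)/A\ge(K-s-\eta)/K$.

In both cases, $I_S\le sr$ implies
$$\int_0^1y\,dz\le sr-1+\frac{s+\eta}{K}.\tag{11}$$

**Lemma 3.** *For the cuts of Step 3, (11) implies $J_S+\gamma\eta\ge D$.*

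This is an elementary inequality, proved in Appendix C.

For $n\le K-2$ we have $\theta_j=(\log_\rho\Psi_{\{j\}})^+$. So $\gamma\eta=\sum_{j\notin S}\theta_j$ depends only on links leaving users outside $S$, and is independent of $J_S$. Theorems 1 and 2 give $\Pr(J_S+\gamma\eta\ge D)\,\dot\le\,\rho^{-D}$. This completes the proof of Theorem 3. ∎

## V. Closed-Form Expressions for a Few Simple Channels

### A. Two users

For $K=2$ and every $n\ge2$, formula (5) becomes
$$d^*(r)=n(1-r)+\frac{(1-2r)^+}{1-r}.$$
This is strictly below $d_U(r)$ for all $0<r<1$.

### B. A large base station

If $n\ge K^2/2$, the third term in (5) is never the only minimizer. Then
$$d^*(r)=\begin{cases}(n+K-1)(1-r),& r\le1-\frac1{K-1},\\[2pt] n(1-r)+K-\frac1{1-r},&1-\frac1{K-1}\le r\le1-\frac1K,\\[2pt] n(1-r),& r\ge1-\frac1K.\end{cases}$$

### C. When the half-duplex constraint costs nothing

**Corollary 1.** *The bound $\min\{d_U,d_B\}$ is met for all $r$ if and only if $n\le K$ and $(K,n)\ne(2,2)$.*

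*Proof.* The case $n<K$ is (4).

For $n=K\ge3$, the middle term of (5) is at least the third when $\varepsilon\le1/2$, and at least the first when $\varepsilon\ge1/2$. Also, $K\varepsilon+2\Delta$ equals $d_B$ for $\varepsilon\le2/K$ and exceeds $d_U$ for $\varepsilon\ge2/K$. So the bound is met.

For $n>K$ and $\varepsilon<1/K$, we have $d^*=n\varepsilon$. This is smaller than both $d_U$ and $d_B=K(n-K+1)\varepsilon$.

For $K=n=2$, see the first row of the table below. ∎

## VI. A Comparative Study

The table compares Theorem 3 with the non-cooperative tradeoff (6) and with the full-duplex bound $\min\{d_U,d_B\}$.

| $(K,n)$ | $r$ | no cooperation | optimal half-duplex | full-duplex bound |
|---|---|---|---|---|
| (2,2) | 0.2 | 1.6 | 2.35 | 2.4 |
| (4,3) | 0.2 | 2.4 | 4.8 | 4.8 |
| (4,3) | 0.5 | 1.5 | 2 | 2 |
| (4,6) | 0.5 | 3 | 4.5 | 4.5 |
| (4,6) | 0.7 | 1.8 | 2.4 | 2.7 |
| (4,6) | 0.8 | 1.2 | 1.2 | 1.8 |

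Dynamic scheduling is necessary wherever $d^*=d_U$. If a user listens for a fixed fraction $q>0$ of the time, Lemma 1 limits the diversity to $(n+K-1)(1-r/(1-q))^+<d_U$. If nobody listens, the diversity is at most $n(1-r)$.

The schedule (2) differs in kind from that of dynamic decode-and-forward [4], [8]. There a relay listens longer when its incoming link is weak. Here a user listens less when its outgoing links to the other users are weak, because it cannot count on their help.

## VII. Conclusion

The optimal DMT of the half-duplex cooperative uplink has been determined for any number of single-antenna users and base-station antennas. One listener at a time always suffices. When $n\le K$, apart from the case $K=n=2$, half-duplex users meet the full-duplex bound. When $n>K$, the whole benefit of cooperation is lost for $r\ge1-1/K$. The codes used here are long. Finite block lengths, unequal rates and multi-antenna users are not treated.

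## Appendix A: Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Divide the range of $(a,b)$ into cells of width $1/\log\rho$. The number of cells is polynomial in $\log\rho$, so it suffices to bound the probability of each cell by $\rho^{-J_S}$.

By the Wishart density [3], a cell of $a$ has probability $\dot\le\,\rho^{-E_S}$. Condition on $a$. Since $\rho^{b_i}\doteq1+\sum_l\rho^{a_l}|f_iv_l|^2$, membership in the cell requires
$$|f_iv_l|^2\ \dot\le\ \rho^{-(a_l-b_i)^+}\qquad\text{for all } i,l.\tag{12}$$

For $i\notin S$, the variables $f_iv_l$ are independent $\mathcal{CN}(0,1)$ given $V$.

For $i\in S$, realize $V$ as the Gram–Schmidt orthonormalization of an i.i.d. Gaussian matrix $\Gamma$. Column $l$ of $\Gamma$ is a combination of $v_1,\dots,v_l$ with coefficients at most $\|\Gamma\|$. We may assume $\|\Gamma\|\le\log\rho$. Because $a_1\ge\dots\ge a_l$, (12) implies the same bounds for the independent entries $\Gamma_{il}$.

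So (12) has probability $\dot\le\,\rho^{-\sum_{i,l}(a_l-b_i)^+}$. Finally, $\sum_{i,l}(a_l-b_i)^+=\int km\,dz=J_S-E_S$. ∎

*Proof of Theorem 2.* Fix $\xi$ in the shell. The factors of $\Psi_S$ with $i\notin S$ are independent, and each has mean $O(\log\rho)$. Each factor with $i\in S$ integrates to $O(\log\rho)$ over the unit disc. Hence $\mathbb E\Psi_S\,\dot\le\,1$.

By linear programming duality,
$$\rho^\Theta=\max_\alpha\prod_{S\in\mathcal S}\Psi_S^{\alpha_S},$$
where $\alpha$ ranges over the finitely many vertices of the polytope $\{\alpha\ge0:\ \sum_{S\ni j}\alpha_S\le1\text{ for all }j\}$.

Finner's inequality [14] states that, for such $\alpha$,
$$\mathbb E\prod_SF_S^{\alpha_S}\le\prod_S(\mathbb EF_S)^{\alpha_S}$$
whenever each $F_S\ge0$ depends only on $(Z_j)_{j\in S}$, with the $Z_j$ independent. Take $Z_j$ to be the gains leaving user $j$. This gives $\mathbb E\rho^\Theta\,\dot\le\,1$.

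Next put $M=\lambda_1G^{-1}$. Then $M\preceq I$, $Mv_1=v_1$ and $\det M\doteq\rho^{x-sa_1}$. Since $\rho^{b_i-a_1}\doteq\rho^{-a_1}+f_iMf_i^\dagger$,
$$\rho^W\ \dot\le\ \prod_i\big(f_iMf_i^\dagger+\rho^{-1}\big)^{-1}.\tag{13}$$

The set $\{M^{1/2}\zeta:\ \|\zeta\|\le1,\ |v_1^\dagger\zeta|\ge1/2\}$ lies in the shell and has volume proportional to $\det M$. On it, $|f_i\xi|^2\le f_iMf_i^\dagger$. So (13) gives $\rho^{W}\det M\,\dot\le\,\Psi_S$. With (1), this is the bound $w_S\le sa_1-x$.

Also $f_iMf_i^\dagger\ge|f_iv_1|^2$, and $v_1$ is uniform on the unit sphere. Shrinking $\xi$ only increases the integrand of $\Psi_S$. Hence (13) gives
$$\mathbb E[\rho^W\mid c,a]\,\dot\le\,\Psi_S\le\rho^{\theta_S},$$
and so $\mathbb E[\rho^{\Theta+w_S}\mid a]\,\dot\le\,1$. Apply Markov's inequality in each cell of $a$ and sum over the cells. ∎

## Appendix B: Proof of Lemma 2

*Agreeing on the schedule.* Call a link weak if $|c_{ij}|^2<1/\rho$. Each user rounds its incoming gains to the grid $\rho^{-1/2}\mathbb Z[\mathrm i]$. In each of $K-1$ rounds, the users take turns broadcasting all the rounded gains they know, using long repetition codes. A user decodes only over its links that are not weak. At fixed $\rho$, this preamble can be made arbitrarily reliable and negligible in length compared with the codeword.

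A user that has collected all the gains computes (2) from them. Any other user never listens. If the links that are not weak fail to form a strongly connected directed graph, then at least $K-1$ links are weak. In that case $\Theta\ge K-1>g$, and nobody should listen anyway. So the users always agree.

Rounding the gains changes each $\Psi_S$ and each cut determinant by a bounded factor. Rounding the $q_j$ down to fit a sufficiently long frame changes each $I_S$ by less than $\delta/4$.

*Coding.* This is the argument of [12], written so that the code does not depend on the channel or the schedule. Below, $C_1,C_2,C_3$ depend only on $K$ and $n$.

Use $B$ blocks of $T$ channel uses each. Receivers round their observations to Gaussian integers, and a user records $0$ while it transmits. In block $b$, each user feeds $b$, its message and all its earlier records into its own random map. For each input, the map returns $T$ independent symbols, uniform on the unit disc. The user sends those that fall outside its listening times.

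A *hypothesis* consists of:

- a tuple of messages;
- gains on the grid, of modulus at most $1+\log\rho$, and frame patterns, for which $I_S\ge s(r+\delta/2)$ for every $S$;
- an array of Gaussian-integer offsets of total energy at most $C_1TB$.

A hypothesis generates a trajectory by running the maps and adding the offsets to the rounded noiseless observations. The base station outputs the messages of any hypothesis that reproduces its own records.

If the true channel has $I_S\ge s(r+\delta)$ for all $S$, then some hypothesis generates the true trajectory with probability tending to one as $T\to\infty$. For each tuple of messages there are at most $N_\rho2^{C_2TB}$ hypotheses, where $N_\rho$ does not depend on $T$.

Fix a hypothesis whose messages are wrong exactly on $S_0\ne\emptyset$. Let $\Omega_b$ be the set of users whose map inputs in block $b$ differ from the true ones. These sets increase with $b$ and contain $S_0$. So $\Omega_{b+1}=\Omega_b$ in at least $B-K$ blocks.

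Consider such a block, with $\Omega_b=S$, and condition on the past and on the true trajectory in this block. The hypothesized symbols of $S$ are fresh and uniform. For the hypothesis to survive, all records outside $S$ must agree with the true ones. In each channel use this confines $\sqrt\rho\,G_{S,\mathcal L}X_S$, formed from the hypothesized gains and patterns, to a given unit cube. Passing to singular coordinates shows that this has probability at most $2^{C_3}\rho^{-C_S(\mathcal L)}$.

There are at most $(B+1)^K$ sequences $(\Omega_b)$. So the probability that some wrong hypothesis survives is at most
$$N_\rho(B+1)^K\,2^{(C_2+C_3)TB}\sum_{S_0}\rho^{\,|S_0|T\,[Br-(B-K)(r+\delta/2)]}.$$
Choose $B$ so that the bracket is negative. For large $\rho$, the bound tends to zero as $T\to\infty$. Averaging over the fading and the random maps yields a single deterministic code with the claimed error probability. ∎

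## Appendix C: Proof of Lemma 3

Put
$$\kappa=K-n,\qquad t=n-Kr,\qquad e=K\varepsilon=\kappa+t,\qquad \sigma=s/K,\qquad y_0=\sigma(Kr+1)-1 .$$
At each level write $\ell=s-k$ and $j=k(n-\ell+m)$. Then $J_S=\int j$, and (11) reads $\int y\le y_0+\eta/K$.

At $r_*=(n-1)/(K+1)$, direct evaluation gives
$$t=1+\frac{n-1}{K+1},\qquad d_U=d_B=K-\frac{(n-1)(n-2)}{K+1}.\tag{14}$$
The function $d_B$ is convex and vanishes at $r=1$, so $d_B/(1-r)$ is nonincreasing. Hence $D=d_U$ for $r\le r_*$ and $D=d_B$ for $r\ge r_*$.

If $s<K$, then $\kappa\ge2$. In that case $K\ge4$, $e\ge2$ and $\gamma\ge2(K-1)/K$.

**Case 1: $s=K$.** For any $s>n$ we have $n-\ell+1\le k$. Therefore
$$d_{s,n}(y)=k(n-\ell)+\frac{m}{K-1}(k+n-\ell+1)\le j .$$
By convexity,
$$J_S\ge d_{s,n}(y_0+\eta/K).\tag{15}$$
For $s=K$ this says $J_S\ge d_B(r)$.

**Case 2: $\max\{n,K/2\}<s<K$.** The slope of $d_{s,n}$ is at most $2(K-1)$ in modulus. So (15) gives $J_S+\gamma\eta\ge d_{s,n}(y_0)$. As a function of $r$, the right side is convex and vanishes at $r=1$, so its ratio to $1-r$ is nonincreasing. It therefore suffices to treat $r\ge r_*$, where $t\le t_1:=1+(n-1)/K$.

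We have $d_B\le et+1/4$, and
$$d_{s,n}(y_0)\ge(s-y_0)(n-y_0)=et+(1-\sigma)b(\sigma),$$
$$b(\sigma)=\sigma\big(e(n+1)+t\big)+(1-\sigma)(n+1)-(1+\sigma)et .$$
The function $(1-\sigma)b(\sigma)$ is concave. So it is enough to show that it is at least $1/4$ at $\sigma=1/2$ and at $\sigma=1-1/K$.

First, $2b(1/2)=e(n+1-3t)+t+n+1$. This is at least $1$ if $t\le1$. It is also at least $1$ if $1<t\le t_1$, because then $n+1-3t\ge-3/K$ and $e\le K$.

Second, $b(1)=(\kappa+t)(n+1-2t)+t$ is concave in $t$. At $t=0$ it is at least $K$. At $t=t_1$ it is at least
$$(\kappa+1)(n-1)\frac{K-2}{K}+1\ge K-2,$$
since $(\kappa+1)(n-1)\ge K-1$. As $b$ is affine,
$$b(1-1/K)\ge(1-2/K)\,b(1)\ge(K-2)^2/K\ge K/4 .$$

**Case 3: $2n\le K$ and $2\le s\le K/2$.** We claim that $j+Ky\ge sn$. For $k=0$ this is $K(s-1)\ge sn$, which holds. For $k\ge1$,
$$j+Ky-sn=\ell(K-s-n+\ell)+m\Big(k-\frac K{K-1}\Big).$$
Both terms are nonnegative if $k\ge2$. If $k=1$, the first is $(s-1)(\kappa-1)\ge1$ and the second is at least $-1$.

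Integrating gives $J_S+\gamma\eta\ge K+s(t-1)$.

- For $t\le1$, this is at least $Kt\ge(\kappa+1)t=d_B$.
- For $t\ge1$ and $r\ge r_*$, it is at least $K$, which is at least $D$ by (14).
- For $r\le r_*$, it stays above $d_U$, whose slope in $t$ is $(n+K-1)/K<2$.

**Case 4: $2n>K$ and $2\le s\le n$.** We claim that $sj\ge(4n-2)(s-1-y)$. This is trivial for $k=0$. Otherwise $s-1-y=k-1+m/(K-1)$.

- For $k\ge2$, (7) gives $sk(n-s+k)\ge k^2n\ge4n(k-1)$, and also $skm\ge4m\ge(4n-2)m/(K-1)$.
- For $k=1$, the claim is linear in $m$ and is clear at $m=0$. At $m=K-1$ it follows from $s(n+K-s)\ge2(n+K-2)\ge4n-2$.

Integrating, and using $(4n-2)/(sK)\le\gamma$, gives
$$J_S+\gamma\eta\ge(4n-2)(\varepsilon-1/K).$$
This line is steeper than $d_U$ and is nonnegative at $r=n/K$. Since $d_B$ is convex, it suffices to compare the line with $d_U$ at $r_*$. That comparison is
$$(2n-\kappa-1)(\kappa+2)K\ge(4n-2)(K+1),$$
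where $n\ge\kappa+1$. For $\kappa\ge3$, the left side is at least $5nK$, which suffices. For $\kappa=2$, the difference of the two sides is $2(n-3)(2n+3)\ge0$.

The four cases cover all the cuts of Step 3. ∎
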